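\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Undecidability in Lipschitz Geometry]{Undecidability in the Lipschitz Geometry of Hypersurface Germs in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether two real algebraic hypersurface germs in $\R^5$ with isolated singularity are outer, or ambient, bi-Lipschitz equivalent. This holds even for germs that have the same tangent cone and that are ambient homeomorphic and inner bi-Lipschitz equivalent to the quadratic cone. For Lipschitz normally embedded semialgebraic hypersurface germs in $\R^5$, ambient equivalence remains undecidable when the outer Lipschitz geometry and the ambient topology are both fixed.
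\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central aim of the Lipschitz geometry of singularities is to classify germs by finite combinatorial data. A semialgebraic set carries the \emph{outer} metric, restricted from the euclidean space, and the \emph{inner} metric, given by lengths of paths. Accordingly, germs are compared by inner, outer or \emph{ambient} bi-Lipschitz maps, the last being defined on the whole surrounding space. By theorems of Mostowski \cite{Mo}, Parusi\'nski \cite{Pa} and Valette \cite{Va}, a semialgebraic family contains only finitely many classes for each of these relations. There are no moduli, so one hopes for a complete invariant that can be computed from the equations.

This hope has been realized in several cases. Birbrair \cite{Bi} classified real surface germs for the inner metric. In real dimension four, Birbrair, Neumann and Pichon \cite{BNP} did the same for normal complex surfaces, and Cherik \cite{Ch} treated complex surfaces with non-isolated singularities. For the outer metric, Birbrair and Gabrielov have developed combinatorial invariants that record the contact between nearby sheets of a real surface (see \cite{BG2,BG3}). For ambient equivalence, Birbrair and Medeiros \cite{BM} described the Lipschitz normally embedded (LNE) surface germs in $\R^3$ with isolated singularity by labelled trees. In $\R^4$ the ambient problem for surfaces contains knot theory \cite{BG1,BBG}, even for LNE germs \cite{BDMS}. But knots can be compared algorithmically, so these results do not exclude a classification.

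For germs of dimension at least five, topology already prevents an effective classification: the link can be any closed $4$-manifold, and Markov's construction \cite{Ma} applies. In dimension four this obstacle is absent. The link of an isolated hypersurface singularity in $\R^5$ is a closed orientable $3$-manifold, and such manifolds can be compared by an algorithm \cite{Ku}.

Our main result, Theorem \ref{main}, says that the Lipschitz classification is nevertheless impossible in this dimension. Let $G$ be a finitely presented group with unsolvable word problem. From a word $w$ in its generators we compute a polynomial $P_w$ in five variables with rational coefficients, whose zero set $X_w$ has an isolated singularity at the origin, such that\\
i) all the germs $X_w$ have the same tangent cone, and they are ambient homeomorphic and inner bi-Lipschitz equivalent to the quadratic cone;\\
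ii) if $w=1$ in $G$, then $X_w$ is semialgebraically ambient bi-Lipschitz equivalent to the germ $X_e$ of the empty word;\\
iii) if $w\ne1$ in $G$, then no outer bi-Lipschitz map, semialgebraic or not, takes $X_w$ to $X_e$.

Thus there is no complete outer or ambient invariant that can be computed and compared, and the reason lies entirely in the contact between sheets. We also show, in Theorem \ref{main-LNE}, that the result of \cite{BM} has no analogue in $\R^5$. For LNE hypersurface germs, no computable data added to the outer geometry and the ambient topology can determine the ambient Lipschitz type.

The idea of the proof is as follows. Markov's argument uses the fact that homotopic loops in a $4$-manifold are isotopic, which fails in dimension three. We find a $3$-dimensional set $Z$, a union of flat balls, and a graph $K\subset Z$ with $\pi_1(Z\setminus K)=G$, such that this fact survives for one class of loops. The plane link of $X_w$ is the boundary of a very thin neighborhood of $Z$, so it is a sphere that covers $Z$ twice. The graph $K$ and a loop representing $w$ are recorded by the places where the two sheets have higher contact.

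Several ingredients have precedents. The moves on loops are related to Hilden's motions of trivial arcs \cite{Hi} and to the decomposed curves of Aranda and Zupan \cite{AZ}, and the algebra behind them is that of Mihailova's fibre products \cite{Mi}. The equation of $X_w$ is in the style of Akbulut and King \cite{AK}. The stretching map of Proposition \ref{comparable} comes from \cite{BCFR} and \cite[Section 6]{BM}. Non-recursive lower bounds in real algebraic geometry, as in Corollary \ref{constants}, go back to Nabutovsky \cite{Na}.

Section \ref{prelim} collects definitions and known results. In Section \ref{thin} we study thin hypersurfaces around $Z$ and determine how their geometry depends on their thickness. Section \ref{loops} contains the topological core of the argument, and in Section \ref{tubes} the loops are replaced by polynomials. The main result is proved in Section \ref{outer}. Section \ref{lne} treats LNE germs and ends with the cases that our method does not reach.

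\section*{Notations List}

\begin{itemize}
\item $(z,t)\in\R^4\times\R$: coordinates in $\R^5$; $\zeta=z/t=(x,u,v)\in\R^2\times\R\times\R$.
\item $X(t)$, $c(S)$: plane link and open cone (Definition \ref{link}).
\item $F$, $h$, $B$, $Z$, $\Pi_j$: see Definition \ref{fishbone}.
\item $H_\mu$: thin hypersurface of weight $\mu$ (Definition \ref{weight}).
\item $K$, $\alpha_w$: see Definitions \ref{graph} and \ref{monotone}.
\item $g$, $A$, $\Omega$ and $g_w$, $A_w$: see Section \ref{tubes}.
\item $e$: the empty word.
\item $f_1\lesssim f_2$: $f_1\le Cf_2$ for a constant $C$ that does not depend on the point or on the small parameter $t$; $f_1\approx f_2$: $f_1\lesssim f_2\lesssim f_1$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Basic Definitions}

\begin{definition}
For $X\subset\R^k$, let $d_X(p,p')$ be the infimum of the lengths of the paths in $X$ from $p$ to $p'$. The set $X$ is \emph{LNE} if $d_X(p,p')\lesssim|p-p'|$. A homeomorphism of germs $(X,0)\to(Y,0)$ is an \emph{outer} equivalence if it is bi-Lipschitz for the euclidean distance, and an \emph{inner} equivalence if it is bi-Lipschitz for $d_X$ and $d_Y$. It is an \emph{ambient} equivalence if it extends to a bi-Lipschitz homeomorphism of $(\R^k,0)$.
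\end{definition}

\begin{definition}\label{link}
The \emph{plane link} of $X\subset\R^5$ at level $t>0$ is $X(t)=\{\zeta\in\R^4: (t\zeta,t)\in X\}$. For $S\subset\R^4$ we put $c(S)=\{(t\zeta,t):\zeta\in S,\ t>0\}$.
\end{definition}

\begin{remark}
In Sections \ref{thin}--\ref{outer}, \emph{smooth} means semialgebraic of class $C^3$. Sets and maps handled by algorithms are given by formulas with real algebraic coefficients. By Tarski's theorem, their first-order properties are decidable. Moreover, if a semialgebraic map with prescribed first-order properties exists, then one with algebraic coefficients exists, and it can be found by enumeration.
\end{remark}

\subsection{Preliminary Results}

\begin{theorem}[Sampaio \cite{Sa}]\label{tangent}
Let $\varphi:(X,0)\to(Y,0)$ be an outer $L$-bi-Lipschitz equivalence of closed semialgebraic germs. There are a sequence $t_k\to0^+$ and an $L$-bi-Lipschitz homeomorphism $\psi$ between the tangent cones of $X$ and $Y$ such that $\varphi(p_k)/t_k\to\psi(\theta)$ whenever $p_k\in X$ and $p_k/t_k\to\theta$. If $\varphi$ is ambient, then $\psi$ extends to a bi-Lipschitz homeomorphism of the ambient space.
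\end{theorem}

\begin{theorem}[Mendes--Sampaio \cite{MS}]\label{MS}
A closed semialgebraic germ with connected link is LNE if and only if its intersections with the small spheres of a semialgebraic norm are LNE with a common constant.
\end{theorem}

For a germ contained in $\{|z|\le Rt\}$ and the norm $\max(|z|/R,|t|)$, these intersections are rescaled plane links.

\begin{proposition}\label{level}
Let $\Theta_t$, $0<t<t_0$, be uniformly bi-Lipschitz homeomorphisms of $\R^4$, equal to the identity outside a fixed ball, with $|\Theta_t-\Theta_s|\lesssim|t-s|$. Then $(t\zeta,t)\mapsto(t\Theta_t(\zeta),t)$ extends to a bi-Lipschitz homeomorphism of $(\R^5,0)$ that commutes with $-\mathrm{id}$.
\end{proposition}

\begin{proof}
Extend the map by the identity for $t=0$ and by symmetry for $t<0$. The partial derivatives of $t\Theta_t(z/t)$ are $d\Theta_t$ and $\Theta_t(\zeta)-d\Theta_t\cdot\zeta+t\,\partial_t\Theta_t$, which are bounded. The inverse maps satisfy the same hypotheses.
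\end{proof}

\begin{proposition}\label{group}
There is a group $G=\langle a_1,\dots,a_n\mid r_1,\dots,r_m\rangle$ with unsolvable word problem in which each relator has the form $a_{i_1}\cdots a_{i_l}$ with $i_1<\dots<i_l$.
\end{proposition}

\begin{proof}
Start from a finite presentation with unsolvable word problem \cite{No,Bo}. For each generator $a$, add a generator $\bar a$ and the relator $a\bar a$. Replace each original relator $s_1\cdots s_l$ by $b_1\cdots b_l$, where the $b_i$ are new generators. Add the relator $\bar ab_i$ if $s_i=a$, and the relator $ab_i$ if $s_i=a^{-1}$. Number the generators in their order of appearance.
\end{proof}

This presentation is fixed from now on.

\section{Technical Lemmas on Thin Hypersurfaces}\label{thin}

\subsection{Reduction to Chambers}

We describe the hypersurfaces used in the paper and show that they are unions of Lipschitz graphs. The number $R>m$ will be fixed in Section \ref{loops}.

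\begin{definition}\label{fishbone}
On $\R^4$ put
$$\ell_0=v,\qquad \ell_j=u-j\ \ (1\le j\le m),\qquad F=\ell_0\ell_1\cdots\ell_m,\qquad h=R^2-|\zeta|^2 .$$
Let $\Pi_j=\{\ell_j=0\}$ and $B=\{h\ge0\}$. The \emph{fishbone} is $Z=B\cap\{F=0\}$. Its \emph{spine} is $B\cap\Pi_0$, and its \emph{ribs} are the sets $B\cap\Pi_j$, $j\ge1$. A point of $Z$ is \emph{regular} if it lies in $\inte B$ and on exactly one $\Pi_j$. A \emph{chamber} is the closure of a component of $\{F\neq0\}$.
\end{definition}

\begin{definition}\label{weight}
A \emph{weight} is a bounded positive semialgebraic $C^1$ function $\mu$ on $B\times(0,1)$ with $|D\mu|\lesssim t^{-2}\mu$, where $D$ is the derivative in $(\zeta,t)$. The \emph{thin hypersurface} of weight $\mu$ is the germ at $0$ of
$$H_\mu=\{0\}\cup\{(t\zeta,t): 0<t<1,\ \zeta\in B,\ F(\zeta)^2=t^{20}h(\zeta)\mu(\zeta,t)\}.$$
\end{definition}

Fix a chamber $C$. It is a convex polyhedron, and we change signs so that all $\ell_j\ge0$ on $C$. At any point, the functions among $\ell_0,\dots,\ell_m,h$ that vanish there have independent differentials. A partition of unity therefore gives a smooth vector field $\xi$ near $\partial C\cap B$ with $d\ell_j(\xi)>0$ where $\ell_j=0$, and $dh(\xi)<0$ where $h=0$.

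Locally, $\partial C$ is a Lipschitz graph in the direction $\xi$. Hence, for a ball $B'$ slightly larger than $B$ and a small $\varepsilon>0$, the map
$$(\partial C\cap B')\times[0,\varepsilon]\to C,\qquad(\zeta,\tau)\mapsto\zeta+\tau\xi(\zeta),$$
is bi-Lipschitz onto a neighborhood of $\partial C\cap B$ in $C$, and $\tau$ is comparable to the distance from $\partial C$. We call $(\zeta,\tau)$ the \emph{collar coordinates}. A collar segment that starts outside $\inte B$ does not meet $\inte B$.

\begin{lemma}\label{graphs}
For small $t$, the set $H_\mu(t)\cap C$ is given in collar coordinates by
$$\tau=\tau_\mu(\zeta,t),\qquad\zeta\in\partial C\cap B.$$
The function $\tau_\mu$ is semialgebraic and Lipschitz in $(\zeta,t)$, vanishes exactly on $\partial B$, and satisfies $\tau_\mu\lesssim t^5$. If $\mu\approx\mu'$, then $\tau_\mu\approx\tau_{\mu'}$. Finally, the gradient in $\zeta$ of $F^2-t^{20}h\mu$ does not vanish on $H_\mu(t)$.
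\end{lemma}

\begin{proof}
On $H_\mu(t)$ we have $F=0$ if and only if $h=0$. At such points the gradient is $-t^{20}\mu\nabla h\ne0$. At all points of $H_\mu(t)$ we have $|F|\lesssim t^{10}$. At most two of the $\ell_j$ can be small at once, so $H_\mu(t)\cap C$ lies in the part $\tau\lesssim t^5$ of the collar.

On $\inte(C\cap B)$ put
$$\Phi_\mu=2\sum_j\log\ell_j-\log h-\log\mu-20\log t,\qquad S=\frac1h+\sum_j\frac1{\ell_j}\gtrsim\frac1\tau .$$
By the choice of $\xi$ and the definition of a weight, there are constants $c_1,c_2>0$ with $\partial_\tau\Phi_\mu\ge c_1S-c_2t^{-2}$. Also $|D\Phi_\mu|\lesssim S+t^{-2}$. Therefore
\begin{equation}\label{monot}
\partial_\tau\Phi_\mu\gtrsim\frac1\tau\quad\text{and}\quad|D\Phi_\mu|\lesssim\partial_\tau\Phi_\mu\qquad\text{for }0<\tau\le t^3 .
\end{equation}

Follow the collar segment that starts at $\zeta\in\partial C\cap\inte B$. The function $\Phi_\mu$ increases from $-\infty$. It tends to $+\infty$ if the segment reaches $\partial B$ with $\tau\le t^3$. Otherwise it is positive at $\tau=t^3$, where $F^2\gtrsim t^{12}$. So it has exactly one zero $\tau_\mu(\zeta,t)$, and this zero is simple. By \eqref{monot} and the implicit function theorem, $\tau_\mu$ has bounded derivative on each face of $C$. It tends to $0$ as $\zeta\to\partial B$, because so does the length of the part of the segment inside $B$.

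If $\mu\approx\mu'$, then $\Phi_\mu-\Phi_{\mu'}$ is bounded. Hence $\Phi_\mu$ changes by a bounded amount between $\tau_\mu$ and $\tau_{\mu'}$, and the first inequality in \eqref{monot} bounds $|\log(\tau_\mu/\tau_{\mu'})|$.
\end{proof}

\subsection{Dependence on the Weight}

\begin{proposition}\label{types}
For every weight $\mu$, the germ $H_\mu$ has tangent cone $c(Z)\cup\{0\}$ and is inner equivalent to $(\R^4,0)$. An ambient homeomorphism that preserves $t$ and commutes with $-\mathrm{id}$ takes it to the round cone $\{|z|=Rt\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{graphs}, $H_\mu(t)$ tends to $Z$ in the Hausdorff distance. This gives the tangent cone.

For the constant weight $1$, the plane link is
\begin{equation}\label{ellipsoid}
|x|^2+u^2+\kappa^2v^2=R^2,\qquad\kappa^2=1+t^{-20}\prod_{j=1}^m(u-j)^2 ,
\end{equation}
which is diffeomorphic to $\mathbb S^3$. A piecewise linear stretching of the lines parallel to the $v$-axis, supported in $|v|\le2R$, takes it to $\partial B$. The piecewise linear homeomorphisms of the collar segments $[0,t^3]$ that send $\tau_\mu$ to $\tau_1$ take $H_\mu(t)$ to $H_1(t)$. These maps are continuous in $t$ and supported in a fixed ball, so they define the required ambient homeomorphism.

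Let $\widehat Z$ be the disjoint union of the sets $\partial C\cap B$ over all chambers, glued along their common points on $\partial B$ only. By Lemma \ref{graphs}, the map $(t\zeta,t)\mapsto(t(\zeta+\tau_\mu\xi),t)$ is bi-Lipschitz from $c(\partial C\cap B)$ onto $H_\mu\cap c(C)$. These pieces of $H_\mu$ meet only along $c(Z\cap\partial B)$, where the maps are the identity. So $H_\mu$ is inner equivalent to the cone over $\widehat Z$. The same argument for $\mu=1$ at one level $t$ shows that $\widehat Z$ is inner bi-Lipschitz homeomorphic to the sphere \eqref{ellipsoid}. Hence its cone is inner equivalent to $\R^4$.
\end{proof}

\begin{proposition}\label{comparable}
If $\mu\approx\mu'$, then $H_\mu$ and $H_{\mu'}$ are ambient equivalent by a semialgebraic map that preserves $t$ and commutes with $-\mathrm{id}$.
\end{proposition}

\begin{proof}
By Lemma \ref{graphs}, there is $\Lambda\ge1$ with $\tau_\mu/\Lambda\le\tau_{\mu'}\le\Lambda\tau_\mu$. Extend both functions by $0$ outside $B$. On each collar segment, take the piecewise linear map that fixes $0$, sends $\tau_\mu$ to $\tau_{\mu'}$, and is the identity for $\tau\ge2\Lambda\tau_\mu$.

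As functions of $(\tau,\tau_\mu,\tau_{\mu'})$, this map and its inverse are continuous, piecewise rational and homogeneous of degree one, with denominators comparable to $\tau_\mu$. So they have bounded derivatives, and they are Lipschitz in $(\zeta,\tau,t)$. We obtain uniformly bi-Lipschitz homeomorphisms of the chambers that fix the boundaries. Together they form maps $\Theta_t$ with $\Theta_t(H_\mu(t))=H_{\mu'}(t)$, and Proposition \ref{level} applies.
\end{proof}

\section{Loops in the Fishbone}\label{loops}

\subsection{A Graph with Prescribed Group}

In the $x$-plane put $p_i=(i,1)$ for $1\le i\le n$, and
$$q=(0,0),\qquad q'=(0,-\delta),\qquad q''=(0,-1),$$
where $\delta>0$ is small. We identify $a_i$ with the loop that runs straight from $q$ towards $p_i$, goes clockwise around it, and returns. These loops freely generate the fundamental group $\mathbb F$ of $\R^2\setminus\{p_1,\dots,p_n\}$.

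For a relator $r_j=a_{i_1}\cdots a_{i_l}$, thicken the union of the segments $[q,p_{i_1}],\dots,[q,p_{i_l}]$ to a smooth disc $\Delta_j$ in the closed upper half-plane, with $q\in\partial\Delta_j$. It contains $p_{i_1},\dots,p_{i_l}$ in its interior and misses the other $p_i$. Since the indices increase, $\partial\Delta_j$ represents $r_j$.

Let $W$ be a closed rectangle that contains $q'$, the points $p_i$ and the discs $\Delta_j$ in its interior, but does not contain $q''$, with very small open discs around the $p_i$ removed. Then $\pi_1(W)=\mathbb F$. We take $\delta$ so small that the segment $[q,q']$ stays in $W$ when it is translated along any loop $a_i$. We take $R$ so large that the loops and isotopies of this section lie in $\inte B$.

\begin{definition}\label{graph}
Start from the set of points of $Z$ with $x\in\{p_1,\dots,p_n\}$. In the $j$-th rib, for each $j$, delete the part $v>2$ of the vertical segments lying over $\Delta_j$, and join their new ends by one arc in $\inte\Delta_j\times\{(j,2)\}$. The resulting graph is denoted by $K$.
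\end{definition}

\begin{lemma}\label{pi1}
The inclusion of $W\times\{(0,0)\}$ induces an isomorphism $G\cong\pi_1(Z\setminus K)$.
\end{lemma}

\begin{proof}
The complement of $K$ in the spine has fundamental group $\mathbb F$. Each half of a rib, with $K$ removed, meets it in a punctured disc with the same group. The lower halves retract by deformation onto these discs.

In the upper half of the $j$-th rib, use coordinates $(x,v)$ and consider the \emph{dome} $(\partial\Delta_j\times[0,3])\cup(\Delta_j\times\{3\})$, which misses $K$. Under the dome, $K$ is an unknotted tree in a ball, and its complement retracts by deformation onto the punctured boundary of that ball. Outside the dome, $K$ consists of vertical segments. So this half, with $K$ removed, retracts by deformation onto the punctured disc with a $2$-cell attached along $\partial\Delta_j$. Now apply van Kampen's theorem.
\end{proof}

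\subsection{Homotopy Implies Isotopy}

\begin{definition}\label{monotone}
Let $\gamma_0,\dots,\gamma_m:[0,1]\to W$ be smooth paths from $q$ to $q'$, constant on $[0,\frac14]$ and on $[\frac34,1]$. They determine a \emph{monotone loop}, the simple closed curve in $Z\setminus K$ made of the following arcs.
\begin{itemize}
\item The \emph{strands} $\{(\gamma_j(s),j+s,0):0\le s\le1\}$, $0\le j\le m$, in the spine.
\item For $1\le j\le m$, a fixed \emph{hop} in the $j$-th rib from $(q',j,0)$ to $(q,j,0)$. It lies over $[q,q']$, has $0<v\le1$ except at its ends, and is vertical for $v\le\frac14$.
\item A fixed \emph{return arc} in the spine from $(q',m+1,0)$ to $(q,0,0)$, which joins the last and the first strand smoothly. It lies over $[q,q'']$, has $-1\le u\le m+2$, and has $x=q''$ for $0<u<m+1$.
\end{itemize}
The \emph{type} of the loop is $(w_0,\dots,w_m)\in\mathbb F^{m+1}$, where $w_j$ is the class of $\gamma_j$ followed by $[q',q]$.

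For a word $w$, let $\alpha_w$ be a monotone loop of type $(w,1,\dots,1)$, where $\gamma_0$ is obtained by concatenating fixed representatives of the letters and then $[q,q']$, and the other paths run along $[q,q']$.
\end{definition}

By Lemma \ref{pi1}, $\alpha_w$ is null-homotopic in $Z\setminus K$ if and only if $w=1$ in $G$.

\begin{proposition}\label{isotopy}
There is a compact set $Q\subset(Z\setminus K)\cap\inte B$, containing all the loops $\alpha_w$, with the following property. If $w=1$ in $G$, then $\alpha_w$ is joined to $\alpha_e$ by a piecewise smooth isotopy of simple closed curves in $Q$. These curves are smooth outside the planes $\Pi_0\cap\Pi_j$, and within distance $\frac14$ of these planes the coordinate $x$ is locally constant on them.
\end{proposition}

\begin{proof}
We use three moves.

\emph{Move 0.} A homotopy of $\gamma_j$ in $W$ with fixed ends is an isotopy of the loop. Indeed, the strand is a graph over $j\le u\le j+1$, and the only other arc in the open slab is the return arc, which lies over $q''\notin W$. So monotone loops of the same type are isotopic.

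\emph{Move 1.} Translate the $j$-th hop along the loop $a_i^{\pm1}$, and let the ends of the two adjacent strands follow it. The hop misses $K$, since it stays over $W$ at height at most $1$. This replaces $(w_{j-1},w_j)$ by $(w_{j-1}a_i^{\pm1},a_i^{\mp1}w_j)$. Hence the isotopy class depends only on the product $w_0\cdots w_m\in\mathbb F$.

\emph{Move 2.} Choose polar coordinates on $\Delta_j$, with center $o$, in which $[q,q']$ prolongs the radius from $o$ to $q$. Consider the following arc in the $j$-th rib, with its corners rounded. It rises from $q'$ to height $5$, runs over $[q',q]$ and over this radius to the axis $x=o$, and descends along the axis to height $4$. It then runs back over the radius to $q$ and descends to height $0$. The hop is isotopic to this arc through arcs that lie over $[q,q']$, or over the radius at height at least $3$. They all miss $K$.

Now rotate the last part of the arc, from the axis to its end, once around the axis. This part sweeps out a dome of height $4$ standing on $\partial\Delta_j$. The dome misses $K$, because the branches of $K$ over $\Delta_j$ stop at height $2$, and it meets the rest of the arc only on the axis. The end of the arc travels around $\partial\Delta_j$, and we let the beginning of the strand $\gamma_j$ follow it. After a full turn the arc is back in its position, and we shrink it to the hop again. This replaces $w_j$ by $r_j^{\pm1}w_j$, with either sign.

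Let $b,b'\in\mathbb F$. Apply Move 2 to the type with $w_0=b$, $w_j=b^{-1}b'$ and all other entries trivial. The product changes from $b'$ to $br_j^{\pm1}b^{-1}b'$. Every word that is trivial in $G$ is obtained in $\mathbb F$ from $1$ by finitely many such changes.

All these isotopies lie in the union of $W\times[0,m+1]\times\{0\}$, the return arc, and the finitely many sets swept out by the hops. We take this union as $Q$.
\end{proof}

We enlarge $Q$ so that it also contains
$$Q_0=\{\zeta\in Z:\ \operatorname{dist}(x,[q,q''])\le\tfrac12,\ -2\le u\le m+3,\ |v|\le\tfrac32\}.$$
This is a neighborhood of $\alpha_e$ in $Z$ that misses $K$. It is the product of a convex set and a tree, so it has a Lipschitz contraction to a point.

\section{Tubes and Polynomials}\label{tubes}

In this section we replace $K$ and $\alpha_w$ by zero sets of polynomials. By the Weierstrass and Sard theorems, we can fix $g\in\Q[\zeta]$ with $g<0$ on $K$ and $g>0$ on $Q$, such that $0$ is a regular value of $g$ on every intersection of the hypersurfaces $\Pi_0,\dots,\Pi_m,\partial B$. Put
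$$A=Z\cap\{g=0\},\qquad\Omega=\inte B\cap\{g>0\}.$$

\begin{definition}
A compact hypersurface $M\subset\Omega$ is \emph{admissible} if it is the regular zero set of a smooth function defined near $M$, and is transverse to all $\Pi_j$ and all $\Pi_0\cap\Pi_j$. A smooth diffeomorphism of $\R^4$ is \emph{admissible} if it preserves each $\Pi_j$ and has compact support in $\Omega$. Two admissible hypersurfaces are \emph{congruent} if an admissible diffeomorphism takes one to the other.
\end{definition}

An admissible diffeomorphism preserves $Z$ and fixes $K$ and $A$.

\begin{lemma}\label{stable}
Let $M=\{f=0\}$ be admissible. If a smooth function $f'$ is sufficiently $C^1$-close to $f$ near $M$, then its zero set near $M$ is admissible and congruent to $M$.
\end{lemma}

\begin{proof}
By transversality there is a smooth vector field $V$, tangent to every $\Pi_j$, with $df(V)>0$ on $M$. Near $M$, the equation $f'(\zeta+aV(\zeta))=f(\zeta)$ defines a smooth, $C^1$-small function $a(\zeta)$. Multiply it by a fixed cutoff function that is supported in $\Omega$ and equals $1$ near $M$. Then $\zeta\mapsto\zeta+a(\zeta)V(\zeta)$ is the required diffeomorphism. It preserves the $\Pi_j$ because they are affine.
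\end{proof}

Let $\alpha$ be one of the loops $\alpha_w$, or a curve of an isotopy from Proposition \ref{isotopy}. Near a corner, $\alpha$ is the product of a point $x_0$ and a broken line in the $(u,v)$-plane. Only finitely many broken lines occur. For each of them fix a smooth function $\chi\ge0$ that vanishes exactly on it, and that equals the squared distance from it near its points at distance at least $\frac18$ from the vertex.

Define a smooth function $E_\alpha$ near $\alpha$ as $|x-x_0|^2+\chi(u,v)$ near the corners, and as the squared distance from $\alpha$ elsewhere. The \emph{tubes} of $\alpha$ are the sets $\{E_\alpha=\rho\}$ for small $\rho>0$.

\begin{lemma}\label{tube}
The tubes of $\alpha_w$ are admissible and congruent to each other. The intersection of each of them with $Z$ contains a loop homotopic to $\alpha_w$ in $Z\cap\Omega$. If $w=1$ in $G$, they are congruent to the tubes of $\alpha_e$.
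\end{lemma}

\begin{proof}
Near the planes $\Pi_0\cap\Pi_j$, the function $E_\alpha$ is one of finitely many fixed semialgebraic functions, up to a translation in $x$. These functions, and their restrictions to the $\Pi_j$ and to the $\Pi_0\cap\Pi_j$, have finitely many critical values. Elsewhere, $\alpha$ is a smooth arc that lies in one hyperplane and stays away from the others. So there is $\rho_0>0$ such that all levels $0<\rho\le\rho_0$ are admissible, and $\rho_0$ can be chosen uniformly along an isotopy. The two statements on congruence now follow from Lemma \ref{stable}, Proposition \ref{isotopy} and the connectedness of the parameter intervals.

Along each smooth arc of $\alpha_w$, choose a unit normal field tangent to the hyperplane containing that arc, and equal near the corners to one fixed vector of the $x$-plane. Moving $\alpha_w$ a distance $\sqrt\rho$ along this field gives the required loop.
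\end{proof}

\begin{proposition}\label{poly}
There is an algorithm that computes, from a word $w$, a polynomial $g_w\in\Q[\zeta]$ and a piecewise smooth loop $\lambda_w$ in $A_w=Z\cap\{g_w=0\}$ with the following properties.
\begin{enumerate}
\item The set $M_w=B\cap\{g_w=0\}$ is admissible, and $\nabla g_w\ne0$ on it.
\item If $w=1$ in $G$, then $M_w$ is congruent to $M_e$.
\item If $w\neq1$ in $G$, then $\lambda_w$ is not null-homotopic in $Z\setminus K$, and hence not in $Z\setminus A$.
\item The inclusion $A_e\to Z\setminus A$ has a Lipschitz null-homotopy.
\end{enumerate}
\end{proposition}

\begin{proof}
The loop $\alpha_w$ and the function $E_{\alpha_w}$ are explicit. By Tarski's theorem we can compute a suitable $\rho$, and then a tube together with the loop of Lemma \ref{tube}. Extend $E_{\alpha_w}-\rho$ to a smooth function on $B$ that is positive outside the solid tube. By Lemma \ref{stable}, every rational polynomial that is $C^1$-close enough to this function satisfies (1), and its zero set in $B$ is the image of the tube under an admissible diffeomorphism. We find such a polynomial $g_w$ and such a diffeomorphism by enumeration, and we let $\lambda_w$ be the image of the loop.

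Property (2) follows from Lemma \ref{tube}. An admissible diffeomorphism restricts to a homeomorphism of $Z\setminus K$, so the first part of (3) follows from Lemma \ref{pi1}. A null-homotopy of $\lambda_w$ in $Z\setminus A$ would stay in $\{g>0\}$ and would miss $K$, which gives the second part. Finally, a thin tube of $\alpha_e$ meets $Z$ inside $Q_0\subset Z\setminus A$, which gives (4).
\end{proof}

\section{Germs with Unsolvable Outer Classification}\label{outer}

We can now write down the hypersurfaces. Let $d=\deg g$, $d_w=\deg g_w$ and $\sigma=t^2+|z|^2$. For a polynomial $f(\zeta)$, let $\hat f(z,t)=t^{\deg f}f(z/t)$. Define
$$P_w=\sigma^{d+d_w}\hat F^2-\sigma^{m+10}\,(R^2t^2-|z|^2)\,(\hat g^2+\sigma^{d+1})\,(\hat g_w^2+\sigma^{d_w+2}).$$
We take $R$ rational, so that $P_w\in\Q[z,t]$ is computable from $w$. Let $X_w$ be the germ of $\{P_w=0\}$ at the origin of $\R^5$, and let $X_w^+=X_w\cap\{t\ge0\}$.

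\begin{theorem}\label{main}
The germs $X_w$ have the following properties.
\begin{enumerate}
\item They have an isolated singularity and the same tangent cone. Each of them is ambient homeomorphic and inner equivalent to the quadratic cone $\{|z|^2=t^2\}$.
\item If $w=1$ in $G$, then $X_w$ and $X_e$ are ambient equivalent by a semialgebraic map.
\item If $w\ne1$ in $G$, then $X_w$ and $X_e$ are not outer equivalent.
\end{enumerate}
Statements (2) and (3) also hold for the semialgebraic germs $X_w^+$, which are ambient homeomorphic to a hyperplane and inner equivalent to $\R^4$.

Consequently, no algorithm decides whether a real algebraic hypersurface germ in $\R^5$ with isolated singularity is outer equivalent to the fixed germ $X_e$. The same is true for ambient equivalence, and for the semialgebraic versions of both relations.
\end{theorem}

\begin{proof}
(1) The polynomial $P_w$ is even, and it is positive where $|z|>R|t|$. For $t>0$, put $z=t\zeta$ and $\omega=1+|\zeta|^2$. The equation $P_w=0$ becomes $F^2=t^{20}h\mu_w$, where
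$$\mu_w=\omega^{m+10-d-d_w}\,(g^2+t^2\omega^{d+1})\,(g_w^2+t^4\omega^{d_w+2}).$$
On $B$ we have
\begin{equation}\label{mu}
\mu_w\approx(g^2+t^2)(g_w^2+t^4).
\end{equation}
The logarithmic derivatives of the three factors of $\mu_w$ are $O(1)$, $O(t^{-1})$ and $O(t^{-2})$. So $\mu_w$ is a weight, $X_w^+=H_{\mu_w}$, and $X_w=X_w^+\cup(-X_w^+)$. The assertions follow from Lemma \ref{graphs} and Proposition \ref{types}.

(2) By Proposition \ref{poly} there is an admissible diffeomorphism $\Theta$ with $\Theta(M_e)=M_w$. By Proposition \ref{level}, it defines a semialgebraic ambient equivalence from $H_{\mu'}$ to $H_{\mu_w}$, where
$$\mu'(\zeta,t)=\Big(\frac{F}{F\circ\Theta}\Big)^2\cdot\frac{h\circ\Theta}{h}\cdot\mu_w(\Theta(\zeta),t).$$
The first two factors are positive $C^1$ functions on $B$, because $\Theta$ preserves each $\Pi_j$ and is the identity near $\partial B$. So $\mu'$ is a weight.

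We have $|g\circ\Theta|\approx|g|$ on $B$, since $\Theta$ has compact support in $\Omega$. We have $|g_w\circ\Theta|\approx|g_e|$ on $B$, since both functions vanish exactly on $M_e$, to first order. Thus $\mu'\approx\mu_e$ by \eqref{mu}, and Proposition \ref{comparable} applies. All the maps commute with $-\mathrm{id}$, so they also take $X_e$ to $X_w$.

(3) Let $\varphi:X_w\to X_e$ be an outer equivalence. After composing with $-\mathrm{id}$ if necessary, we may assume that it takes $X_w^+$ to $X_e^+$. Theorem \ref{tangent} gives a sequence $t_k$ and a homeomorphism $\psi$ of $c(Z)$. We claim that
\begin{equation}\label{marks}
\psi(c(A))=c(A),\qquad\psi(c(A_w))=c(A_e).
\end{equation}

Say that a germ $X$ has a \emph{gap of order $\nu$} at $\theta\in c(Z)$ if there are points $p_k,p_k'\in X$ with
$$p_k/t_k\to\theta,\qquad|p_k-p'_k|\lesssim t_k^{\nu},\qquad d_X(p_k,p_k')\gtrsim t_k .$$
The maps $\varphi$ and $\varphi^{-1}$ change distances and lengths by a bounded factor. So $X_w^+$ has a gap of order $\nu$ at $\theta$ if and only if $X_e^+$ has one at $\psi(\theta)$.

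Let $\theta=(s\zeta_0,s)$, where $\zeta_0\in\Pi_j$ is a regular point of $Z$. By Lemma \ref{graphs}, in a conical neighborhood of $\theta$ the germ $X_w^+$ consists of two Lipschitz graphs, one on each side of $c(\Pi_j)$. On each graph the inner and outer distances are comparable. A path in $X_w^+$ from one graph to the other must leave this neighborhood. Hence, for $\nu>1$, the gaps of order $\nu$ at $\theta$ come exactly from pairs of points on opposite graphs.

On both graphs $|\ell_j|\approx t^{10}\sqrt{\mu_w}$, and $\mu_w$ changes by a bounded factor along the collar segments that join them to $\Pi_j$. So the distance from a point $(t\zeta,t)$ of one graph to the other graph is comparable to $t^{11}\sqrt{\mu_w(\zeta,t)}$. The sets $A$ and $A_w$ are disjoint, so \eqref{mu} leaves three cases.
\begin{itemize}
\item If $\zeta_0\notin A\cup A_w$, this distance is $\approx t^{11}$ near $\zeta_0$.
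\item If $\zeta_0\in A$, it is $\gtrsim t^{12}$ near $\zeta_0$, and $\approx t^{12}$ over $\zeta_0$.
\item If $\zeta_0\in A_w$, it is $\approx t^{13}$ over $\zeta_0$.
\end{itemize}
Thus there is a gap of order $12$ at $\theta$ if and only if $\zeta_0\in A\cup A_w$, and a gap of order $13$ if and only if $\zeta_0\in A_w$. The same holds with $e$ in place of $w$.

The cone over the regular points is the set where $c(Z)$ is a topological $4$-manifold without boundary, as one sees from local homology. So $\psi$ preserves it, and \eqref{marks} holds on it. By transversality, the regular points are dense in $A$, in $A_w$ and in $A_e$. Taking closures proves \eqref{marks}.

The loop $\psi(\lambda_w\times\{1\})$ lies in $c(A_e)$. By Proposition \ref{poly}(4), it is null-homotopic in $c(Z\setminus A)$. Applying $\psi^{-1}$ and projecting along rays, we see that $\lambda_w$ is null-homotopic in $Z\setminus A$. By Proposition \ref{poly}(3), $w=1$ in $G$.

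An algorithm for any of the four equivalence relations would therefore solve the word problem in $G$.
\end{proof}

\begin{corollary}\label{constants}
There is no computable function $L(w)$ such that, whenever $X_w$ and $X_e$ are outer equivalent, they are so by an $L(w)$-bi-Lipschitz map.
\end{corollary}

\begin{proof}
Suppose that there is one, and let $w=1$ in $G$. The map $\psi$ above is then $L(w)$-bi-Lipschitz and fixes the origin. The length of $\lambda_w$ has a computable bound, and the null-homotopy in Proposition \ref{poly}(4) is a fixed Lipschitz map. So the last step of the proof contracts $\lambda_w$ by a map of the disc with a computable Lipschitz bound. Its image lies in the fixed compact semialgebraic set $Z_0=Z\cap\{g\ge0\}$.

Fix a triangulation of $Z_0$. Simplicial approximation gives a computable bound for the number of triangles needed to contract an edge loop representing $\lambda_w$. If $w\ne1$, there is no contraction at all, since $Z_0\subset Z\setminus K$. A finite search would then solve the word problem in $G$.
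\end{proof}

\section{Normally Embedded Germs}\label{lne}

The germs $X_w$ are not LNE. For LNE germs we obtain undecidability of the ambient problem, by a simpler construction that places the group in the complement.

\begin{theorem}\label{main-LNE}
From a word $w$ one can compute a semialgebraic LNE hypersurface germ $Y_w\subset\R^5$, of class $C^1$ outside the origin and with connected link, such that:
\begin{enumerate}
\item all the germs $Y_w$ are outer equivalent and ambient homeomorphic;
\item $Y_w$ is ambient equivalent to $Y_e$ if and only if $w=1$ in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma\subset W$ be a graph onto which $W$ retracts by deformation. The union of $\Gamma\times[1,m]\times\{0\}$, the sets $W\times\{(j,0)\}$ for $1\le j\le m$, and the domes of Lemma \ref{pi1} is a $2$-complex in $\R^4$ with fundamental group $G$. Let $N$ be a regular neighborhood of it with semialgebraic $C^3$ boundary. By general position, $\partial N$ is connected and $\pi_1(\partial N)\to\pi_1(N)=G$ is onto. We may assume that, in suitable orthonormal coordinates $(\zeta_1,\dots,\zeta_4)$ centered at a point $o\in\partial N$, the set $N$ is $\{\zeta_4\ge0\}$ near $o$.

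Compute a semialgebraic simple loop $\beta_w$ based at $o$ that represents $w$, and that is otherwise of class $C^3$ and contained in $\inte N$. We require it to leave $o$ along the ray spanned by $(1,0,0,1)$ and to return along the ray spanned by $(-1,0,0,1)$.

Remove from $N$ the $t$-neighborhood of $\partial N$ and the $t/10$-neighborhood of $\beta_w$. For small $t$, the boundary of what remains consists of a parallel copy of $\partial N$ with two holes and of a thin tube joining the holes. Round its two edges in such a way that, near $o$, the result is a fixed semialgebraic hypersurface scaled by $t$. This defines the plane links $Y_w(t)$, and so the germ $Y_w$.

Within distance $O(t)$ of $o$, the link is a rescaled piece of a fixed connected $C^1$ hypersurface. At a larger distance $r$ from $o$, its flat part and the two ends of the tube are at mutual distance $\approx r$, and they are joined in the link by paths of length $\lesssim r$. Away from $o$, it consists of a hypersurface close to $\partial N$ and a round tube about a fixed arc. So the links are LNE with a common constant, and $Y_w$ is LNE by Theorem \ref{MS}.

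(1) There is a diffeomorphism between neighborhoods of $\partial N\cup\beta_e$ and $\partial N\cup\beta_w$ that is the identity near $\partial N$ and maps the normal discs of $\beta_e$ isometrically to those of $\beta_w$. It takes $Y_e(t)$ to $Y_w(t)$ for small $t$, and it is bi-Lipschitz on a compact neighborhood. The cone over it is an outer equivalence.

Since $\pi_1(\partial N)\to\pi_1(N)$ is onto, any two properly embedded arcs in $N$ are homotopic with their ends sliding in $\partial N$. Since $\dim N=4$, they are properly isotopic. Hence $Y_w(t)$ and $Y_e(t)$ are ambient isotopic for a fixed small $t$. Each link also varies by an isotopy as $t$ decreases, so the germs are ambient homeomorphic.

(2) If $w=1$, then $\beta_w$ and $\beta_e$ are homotopic in $N$ with their parts near $o$ fixed. By general position and isotopy extension, a diffeomorphism with compact support in $\inte N$ takes $\beta_e$ to $\beta_w$. By the uniqueness of tubular neighborhoods, we can make it isometric on small normal discs. Proposition \ref{level} then gives an ambient equivalence.

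Conversely, by Theorem \ref{tangent}, an ambient equivalence gives a homeomorphism $\psi$ of $\R^5\setminus\{0\}$ that takes $c(\partial N\cup\beta_w)$ to $c(\partial N\cup\beta_e)$. Comparing local dimensions, we see that it preserves $c(\partial N)$ and takes $c(\beta_w)$ to $c(\beta_e)$. So it preserves $c(N)$, the side of $c(\partial N)$ that contains these two sets. Since $\beta_e$ is null-homotopic in $N$, so is $\beta_w$, and $w=1$ in $G$.
\end{proof}

\begin{remark}
Move 2 uses three $3$-dimensional sheets that meet along a surface: two sides of the spine and half of a rib. This configuration does not fit in a $3$-manifold. For this reason our method says nothing about the inner classification of isolated singularities of dimension four, about the outer classification in dimension at most three, or about the ambient classification in $\R^4$.
\end{remark}

\end{document}
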